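# Optimal Quantum Estimation of Mean, VaR and CVaR for Probabilistic Methods in Power Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how many oracle calls a quantum computer needs to replace a Monte Carlo risk study of an unknown distribution. For tail level $\gamma$, accuracy $\epsilon$, failure probability $\alpha$ and at most $D$ calls per circuit, the Value at Risk (VaR) and the Conditional Value at Risk (CVaR) each cost $\Theta\big((\frac{1}{\epsilon\sqrt\gamma}+\frac{1}{D\gamma\epsilon^2})\ln\frac1\alpha\big)$ calls. This closes the logarithmic gaps of earlier work, and the same budget gives the CVaR at all levels from $\gamma$ to 1 at once. We then find the exact leading constant for the mean, the VaR, the CVaR and a broad class of coherent risk measures. Where classical Monte Carlo needs $n$ samples at 95% confidence, about $2.62\sqrt n$ calls are asymptotically necessary and sufficient. With depth $D$, where $1\ll D\ll\sqrt n$, about $n/D$ calls suffice, which is optimal in mean square. The constants are evaluated for normal, Weibull and uniform distributions.

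## I. Introduction

Wind, solar generation and flexible demand turn line loadings and imbalances into random quantities. Operators judge them by their mean, VaR and CVaR. Classical Monte Carlo (CMC) needs

$$N_{CMC}\sim z^2\sigma^2/\epsilon^2 \tag{1}$$

samples, where $z=1.96$ at 95% confidence and $\sigma$ depends on the parameter and the distribution. Each sample may require a power flow calculation.

Jong et al. [1] proposed Quantum Amplitude Estimation (QAE) [2] for this task. They simulated its iterative, maximum likelihood and faster variants (IQAE, MLAE, FAE) on known distributions, and found that the first two overtake CMC in oracle calls. Following [3], they locate the VaR by bisection, with one QAE per step. They point to circuit depth and unknown distributions as remaining obstacles.

The strongest guarantees that we know of are as follows.

- **VaR.** Nayak and Wu [4] determine the cost of approximate quantiles up to logarithmic factors. Hamoudi [5] avoids these factors, but finds the tail level only up to a constant factor.
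- **CVaR.** Jannapureddy and Tseng [6] estimate one CVaR at unlimited depth with $1920(k+2)\ln\frac{k+2}{\alpha}\big/(\epsilon\sqrt\gamma)$ calls, where $k=\lceil\log_2(4/(\gamma\epsilon))\rceil$. Their lower bound is $1/(16\epsilon\sqrt\gamma)$.
- **Mean.** Kothari and O'Donnell [7] need $O(\sigma/\epsilon)$ calls. Explicit constants under a variance bound are reported in [8].
- **Amplitudes and phases.** The trade-off between depth and calls is known for one amplitude [9], [10], as is the shortest confidence interval for a phase [11]. Many probabilities can be estimated together with logarithmic overhead [12].

The goal of this paper is to settle the cost of the risk parameters themselves. Theorem 1 gives matching worst-case bounds in accuracy, tail level, confidence and depth. Theorem 2 gives the exact leading constant at each regular distribution, attained without knowing that distribution. It shows that the nonlinearity of VaR and CVaR costs nothing to leading order.

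Section II describes the model, and Section III states the results. Section IV gives the algorithms, and Section V proves their optimality. Section VI compares them with CMC. Sections VII and VIII contain the discussion and conclusion.

## II. Quantum Computing Fundamentals

Let $X$ be a loss with an unknown distribution on finitely many points of $[0,1]$. It is supplied by a unitary $\mathcal A$ with

$$\mathcal A|0\rangle=|\Psi\rangle=\sum_x\sqrt{p_x}\,|x\rangle|g_x\rangle .$$

The unit vectors $|g_x\rangle$ are arbitrary. They may hold the scenario and the workspace of a reversible power flow program. An *oracle call* is one use of $\mathcal A$ or $\mathcal A^\dagger$, possibly controlled. Other gates are exact and are not counted.

An algorithm is a finite, adaptive sequence of *runs*. Each run makes at most $D$ calls, may contain measurements and may stop early. Only classical data pass between runs. We allow $D=\infty$. Bounds on the total number of calls hold on every execution.

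We identify a function $f$ with the vector $f(X)|\Psi\rangle$. The reflection $\mathcal S=2|\Psi\rangle\langle\Psi|-\mathbb I$ costs two calls and acts as $\mathcal Sf=2\,\mathbb Ef-f$.

## III. Quantum Amplitude Estimation

### A. Two Known Tools

Write $C(x)=1/x+1/(Dx^2)$.

**Fact 1** [9, Cor. 2]. *Let $f$ be a known function with values in $[0,1]$, let $\mathbb Ef(X)\le a$, and let $0<\delta\le a$. Then $\mathbb Ef(X)$ can be estimated within $\delta$, with failure probability $\beta$, using $O(C(\delta/\sqrt a)\ln(2/\beta))$ calls.*

This form follows by encoding $f/2$ as an amplitude and taking a median of repetitions.

**Fact 2** [13]. *Let $\lambda(c)$ be the largest eigenvalue of the kernel $\frac{\sin c(s-s')}{\pi(s-s')}$ on $[-1,1]$, with continuous unit eigenfunction $\varphi$. A function in $L^2(\mathbb R)$ with frequencies in $[-b,b]$ has at most a fraction $\lambda(bc)$ of its energy in any interval of length $2c$. For $b=1$, the Fourier transform of $\varphi$ attains this bound on $[-c,c]$. The function $\lambda$ is continuous and increases strictly from 0 to 1.*

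Define $c_\alpha$ by $\lambda(c_\alpha)=1-\alpha$. Tabulated values give $c_{0.05}\approx2.56$.

### B. Risk Parameters

The error of a VaR estimate $t$ is measured in its level. It is the distance from $\gamma$ to the interval $[\Pr(X>t),\Pr(X\ge t)]$. All other errors are absolute.

Let $L(t)=\mathbb E(X-t)_+$. By [14], the CVaR at tail level $u$ is

$$\mathrm{CVaR}_u=\min_{t\in[0,1]}\{t+L(t)/u\}. \tag{2}$$

The case $u=1$ is the mean. We also treat

$$\rho[L]=\max_{\nu\in\mathcal M}\int\mathrm{CVaR}_u\,\nu(du), \tag{3}$$

where $\mathcal M$ is a nonempty, weakly closed set of probability measures on $[\gamma,1]$. This is Kusuoka's form [15] of a law-invariant coherent risk measure, with levels restricted to $u\ge\gamma$. Formulas (2) and (3) make sense for any continuous function $L$.

A distribution $P$ on $[0,1]$ is *regular* for $\rho$ if the maximizer $\nu_*$ in (3) is unique and the minimizer $q_u$ in (2) is unique for $\nu_*$-almost every $u$. Let $m_*$ be the image of the measure $\nu_*(du)/u$ under $u\mapsto q_u$, and put

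$$\psi(x)=\int(x-t)_+\,m_*(dt),\qquad \sigma^2=\mathrm{Var}_P\,\psi(X).$$

The three standard parameters are as follows.

- For $\mathrm{CVaR}_\gamma$, regularity means that the quantile $q_\gamma$ is unique, and $\sigma^2=\mathrm{Var}((X-q_\gamma)_+)/\gamma^2$.
- For the mean, we use $\rho[L]=L(0)$ and $m_*=\delta_0$. Every $P$ is regular, and $\sigma^2=\mathrm{Var}\,X$.
- For the VaR, every $P$ is called regular, and $\sigma^2=\gamma(1-\gamma)$.

In each case $\sigma$ is the usual constant in (1), for the VaR provided that there is no atom at the quantile.

### C. Theoretical Quantum Advantage

**Theorem 1.** *Let $0<\gamma\le\frac12$, $0<\epsilon\le\frac1{32}$, $0<\alpha\le\frac18$ and $D\ge1$. Put*

$$N_0=\Big(\frac1{\epsilon\sqrt\gamma}+\frac1{D\gamma\epsilon^2}\Big)\ln\frac1\alpha .$$

*(a) With $O(N_0)$ calls and probability at least $1-\alpha$, one obtains the VaR with level error at most $\gamma\epsilon$, and $\mathrm{CVaR}_u$ within $\epsilon$ for all $u\in[\gamma,1]$ simultaneously. Hence every risk measure (3) is obtained within $\epsilon$.*

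*(b) The VaR alone requires $\Omega(N_0)$ calls in the worst case, and so does $\mathrm{CVaR}_\gamma$ alone.*

*The implied constants are absolute.*

For the exact constants, we fix $\gamma\in(0,1)$ and let $N\to\infty$ in one of two regimes:

- *Deep:* $D=\infty$, with scale $R=N/2$.
- *Shallow:* $D\to\infty$ and $N/D\to\infty$, with scale $R=\sqrt{ND}$.

An *approaching sequence* consists of one oracle for each $N$, whose distributions $P_N$ converge weakly to $P$. The error, denoted $\mathrm{err}$, refers to the parameter of $P_N$. This covers finer and finer discretizations of $P$. It also rules out algorithms that merely guess the answer for $P$.

**Theorem 2.** *Consider the mean, the VaR or a risk measure (3). Let $P$ be regular with $\sigma>0$, and fix $c,\eta>0$.*

*(a) There is an algorithm, independent of $P$, that makes at most $(1+\eta)N$ calls and along every approaching sequence satisfies*

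$$\liminf\Pr[R\,\mathrm{err}\le c\sigma]\ge\lambda(c)-\eta\qquad\text{(deep)},$$

$$\liminf\Pr[R\,\mathrm{err}\le z\sigma]\ge2\Phi(z)-1-\eta\quad\text{for all }z>0\qquad\text{(shallow)}.$$

*Here $\Phi$ is the standard normal distribution function.*

*(b) For every algorithm with at most $N$ calls, there is an approaching sequence along which*

$$\limsup\Pr[R\,\mathrm{err}\le c\sigma]\le\lambda(c)+\eta\qquad\text{(deep)},$$

$$\liminf\mathbb E\min\{B,R^2\mathrm{err}^2\}\ge\sigma^2-\eta\qquad\text{(shallow)},$$

*where $B$ depends only on $\sigma$ and $\eta$.*

Since $\eta$ is arbitrary, the minimum cost near $P$ of error $\epsilon$ and failure probability $\alpha$ at unlimited depth is

$$N=(2c_\alpha+o(1))\,\sigma/\epsilon . \tag{4}$$

In the shallow regime, $(1+o(1))N_{CMC}/D$ calls suffice, and the variance $\sigma^2/(ND)$ cannot be improved.

## IV. Implementation

Every procedure below is stopped if it would exceed its stated number of calls. This can only happen on an event that is counted as a failure.

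### A. Method for Estimating the VaR

We append random bits to $X$ to break ties. This costs no calls and makes all atoms as small as desired. Dropping the bits from an estimate does not increase its level error.

Write $\bar F(t)=\Pr(X>t)$. If all atoms have mass at most $\zeta$, sorting them shows that

$$\big|\Pr[\bar F(X)\in I]-|I|\big|\le\zeta\quad\text{for every interval }I\subseteq[0,1]. \tag{5}$$

The next lemma uses random pivots, as in [4], [5]. It increases the precision only as the bracket shrinks, so the last steps dominate the cost. It applies to any known ordering of the values.

**Lemma 1.** *Let $0<r\le u\le1$, and let all atoms have mass at most $r/16$. A value $t$ with $|\bar F(t)-u|\le r$ can be found with failure probability $\beta$ using $O(C(r/\sqrt u)\ln(2/\beta))$ calls.*

*Proof.* Let $w_j=2^{-j}$, and let $\ell$ be the first index with $2w_\ell\le r$. Atoms then have mass at most $w_\ell/4$. Let $\mathcal B(w)$ be the set of support points $x$ with $|\bar F(x)-u|\le w$. We construct intervals $J_j$ such that, on the support,

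$$\mathcal B(w_j)\subseteq J_j\subseteq\mathcal B(2w_j).$$

The interval $J_0$ contains all values.

*Step $j$.* Put $w=w_j$. By (5), $J_{j-1}$ has mass between $w$ and $9w$. Draw samples of $X$ conditioned on $J_{j-1}$, and estimate $\bar F$ at each of them within $w/4$.

Let the left end of the open interval $J_j$ be the largest sample whose estimate exceeds $u+5w/4$. Let its right end be the smallest sample whose estimate is below $u-5w/4$. A missing end is infinite. If the estimates are correct, then $\mathcal B(w)\subseteq J_j$.

Suppose that some support point has $\bar F>u+2w$. The band $\{u+3w/2<\bar F\le u+2w\}$ lies in $J_{j-1}$ and has mass at least $w/4$, by (5). Each sample hits it with probability at least $1/36$. One hit excludes from $J_j$ all points with $\bar F>u+2w$. The other side is symmetric, so $J_j\subseteq\mathcal B(2w)$. After step $\ell$, output one sample from $J_\ell$.

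*Cost.* To sample from a set of mass $\sin^2\theta\in[w/2,9w]$, let $d$ be the largest odd integer not exceeding $\max\{1,\min(D,1/(3\sqrt w))\}$. Then $d\theta\le\pi/2$. Amplitude amplification [2] with $d$ calls succeeds with probability $\sin^2(d\theta)=\Omega(d^2w)$. One sample therefore costs $O(C(\sqrt w))$ calls at constant success probability.

Put $x_j=w_j/\sqrt{u+w_j}\le\sqrt{w_j}$. Every sample has $\bar F\le u+4w_j$, so one estimate costs $O(C(x_j))$ calls by Fact 1.

Allow step $j$ a failure probability of $2^{-(\ell-j+4)}$, and the final sample $1/16$. Step $j$ needs $O(\ell-j+1)$ samples, with $O(\ell-j+1)$ repetitions for each sample and estimate. Since $x_j\ge\sqrt2\,x_{j+1}$, the total cost is

$$O\Big(\sum_j(\ell-j+1)^2\,2^{-(\ell-j)/2}\,C(x_\ell)\Big)=O(C(r/\sqrt u)).$$

The failure probability is below $1/4$. Acceptable outputs form an interval, so the median of $O(\ln(2/\beta))$ repetitions proves the lemma. ∎

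### B. Method for Estimating the CVaR at All Levels

For a dyadic interval $I\subseteq[0,1]$, let $\Lambda_I$ be the tent function of height 1 supported on $I$. The Faber–Schauder expansion of $t\mapsto(x-t)_+$ is

$$(x-t)_+=(1-t)x-\tfrac14\sum_I|I|\,\Lambda_I(x)\Lambda_I(t).$$

With $b_I=\mathbb E\Lambda_I(X)$, this gives

$$L(t)=(1-t)\,\mathbb EX-\tfrac14\sum_I|I|\,b_I\Lambda_I(t). \tag{6}$$

Let $\mathcal K$ be the set of functions $(1-t)y_0+\sum_Iy_I\Lambda_I(t)$ with $|y_0|\le1$ and $|y_I|\le\frac34|I|^{1/4}$. Intervals of length $2^{-j}$ contribute at most $\frac34 2^{-j/4}$ to the supremum norm. Hence $\mathcal K$ is compact in that norm and is bounded by 6.

**Lemma 2.** *Let $\Pr(X>0)\le a$ and $0<\delta\le a$. With failure probability $\beta$ and $O(C(\delta/\sqrt a)\ln(2/\beta))$ calls, one obtains a function $\hat L$ with $\hat L-L\in\delta\mathcal K$.*

*Proof.* Estimate $\mathbb EX$ within $\delta$, with failure probability $\beta/2$. Put $\delta_j=2^{3j/4}\delta$, and let $p_I$ be the probability of the interior of $I$, so that $b_I\le p_I$.

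We visit dyadic intervals from the top down. A visited interval of length $2^{-j}$ carries a bound $\bar p_I\ge\max(p_I,\delta_j)$, starting with $\bar p_{[0,1]}=a$. At such an interval, estimate both $b_I$ and $p_I$ within $\delta_j$, each with failure probability $4^{-j}\beta/8$. Then proceed as follows.

- If $\hat p_I\ge2\delta_j$, visit both halves with the bound $\hat p_I+\delta_j$. This bound is at least $\max(p_I,\delta_{j+1})$. It is at most $3p_I$, because $p_I\ge\delta_j$.
- Otherwise $p_I<3\delta_j$. Estimate $b_{I'}$ by zero for all proper dyadic subintervals $I'$ of $I$.

The procedure ends because $\delta_j$ grows. With probability at least $1-\beta$, all estimates are correct. Every coefficient at level $j$ then has error at most $3\delta_j$, and (6) gives $\hat L-L\in\delta\mathcal K$.

At level $j$, at most $2^j$ intervals are visited, and their bounds sum to at most $6a$. By Cauchy–Schwarz,

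$$\sum_IC\big(\delta_j/\sqrt{\bar p_I}\big)\le\frac{\sqrt{6a2^j}}{\delta_j}+\frac{6a}{D\delta_j^2}\le6\cdot2^{-j/4}\,C(\delta/\sqrt a).$$

Multiplying by $O(j+\ln(2/\beta))$ and summing over $j$ proves the cost bound. ∎

*Proof of Theorem 1(a).* For the VaR, use Lemma 1 with $u=\gamma$, $r=\gamma\epsilon$ and $\beta=\alpha/2$.

For each $u_i=2^i\gamma\le1$ with $i\ge0$, we treat the levels $u\in[u_i,\min(2u_i,1)]$ together. If $u_i\le1/4$, Lemma 1 with level $3u_i$ and tolerance $u_i$ gives a value $s_i$ with

$$\Pr(X>s_i)\le4u_i,\qquad\Pr(X\ge s_i)\ge2u_i .$$

Otherwise put $s_i=0$. The objective in (2) has right derivative $1-\Pr(X>t)/u\le0$ for $0\le t<s_i$. Its minimum is therefore attained in $[s_i,1]$.

Apply Lemma 2 to $(X-s_i)_+$ with $a=4u_i$ and $\delta=\epsilon u_i/6$. This gives $L$ on $[s_i,1]$ within $\epsilon u_i$, and hence all these CVaRs within $\epsilon$.

Allow scale $i$ a failure probability of $2^{-i-2}\alpha$. Its cost is $O(2^{-i/2}C(\epsilon\sqrt\gamma)(i+\ln(1/\alpha)))$, and these costs sum to $O(N_0)$. ∎

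### C. Method for Estimating a Mean with the Exact Constant

In the deep regime, let $Z$ have density $\frac1{2\pi}\big|\int_{-1}^1\varphi(s)e^{-isz}ds\big|^2$, so that $\Pr[|Z|\le c]=\lambda(c)$. In the shallow regime, let $Z$ be standard normal.

We use the complex-phase Grover operator of [7], but work with an exact eigenvector of it. The windowed read-out is from [11], and the control between an operator and its inverse is from [16].

**Lemma 3.** *Let $W=f_N(X)\in[0,1]$, with $f_N$ known and $\mathrm{Var}\,W\to\sigma^2>0$. Without knowledge of $\sigma$, $N+o(N)$ calls give an estimate $\hat w$ such that $R(\hat w-\mathbb EW)$ converges in distribution to $\sigma Z$.*

*Proof.* Let $K=\ln N$ in the deep regime and $K=\ln\min(D,N/D)$ in the shallow regime. Put $\xi=K/R$.

*Standardization.* Use Fact 1 to find $\bar w\in[0,1]$ within $\xi$ of $\mathbb EW$, and $s^2$ within $\xi$ of $\mathbb E(W-\bar w)^2$. With failure probability $1/K$, this costs $O(N\ln K/K)=o(N)$ calls. Condition on success. Then $s\to\sigma$, and $Y=(W-\bar w)/s$ satisfies

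$$|Y|\le1/s,\qquad\mathbb EY=O(\xi),\qquad\mathbb EY^2=1+O(\xi).$$

*Eigenvector.* Let $\mathcal V$ be multiplication by $(1+iY)/(1-iY)$, which needs no calls, and let $\mathcal Q=\mathcal{SV}$. For real $\tau$ with $|\tau|\le|\mathbb EY|$, put $U=(Y-\tau)/(1+\tau Y)$. Then

$$\mathbb EU=\mathbb EY-\tau\,\mathbb E\frac{1+Y^2}{1+\tau Y}=\mathbb EY-\tau\,(2+O(\xi)).$$

By continuity, some $\tau$ between 0 and $\mathbb EY$ has $\mathbb EU=0$. Fix this $\tau$, which the algorithm does not need to know. Direct expansion gives

$$1\pm iU=\frac{(1\mp i\tau)(1\pm iY)}{1+\tau Y}.$$

Thus $\mathcal V(1-iU)=e^{i\omega}(1+iU)$ with $\omega=2\arctan\tau$. Since $\mathbb EU=0$, also $\mathcal S(1+iU)=1-iU$. Therefore

$$\mathcal Q(1-iU)=e^{i\omega}(1-iU),\qquad\omega=\mathbb EY+O(\xi^2).$$

As $\xi^2=o(1/R)$, it suffices to find $\hat\omega$ with $R(\hat\omega-\omega)\Rightarrow Z$ and to output $\hat w=\bar w+s\hat\omega$.

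*Preparation.* Call $\mathcal A$, rotate a flag qubit with success amplitude $(1-iY)/\sqrt{1+s^{-2}}$, and measure the flag. On failure, start a new run. Success has probability bounded away from zero and leaves the normalized vector $1-iY$. We allow $N/K$ attempts in total. By Markov's inequality, this suffices below with probability tending to 1.

The prepared state has weight $O(\xi^2)$ orthogonal to $1-iU$. From now on we apply only controlled powers of $\mathcal Q$, which preserve this decomposition. Each run therefore has the ideal outcome distribution up to total variation $O(\xi^2)$.

*Powers.* Take a register holding an integer $k$ with $|k|\le M$. For $j=1,\dots,M$, apply $\mathcal V$ if $k\ge j$, then $\mathcal S$ if $|k|\ge j$, and then $\mathcal V^\dagger$ if $k\le-j$. This implements $\mathcal Q^k$ with $2M$ calls.

*Deep read-out.* Let $M=\lfloor N/2\rfloor$, and give $k$ normalized amplitudes $a_k\propto\varphi(k/M)$. Apply $\mathcal Q^k$ and measure in the Fourier basis of size $M^2$. A grid point $\hat\omega\in[-\pi,\pi)$ has probability $M^{-2}|\sum_ka_ke^{ik(\omega-\hat\omega)}|^2$.

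The variable $M(\hat\omega-\omega)$ lies on a grid of spacing $2\pi/M$. Its probabilities divided by this spacing converge to the density of $Z$, uniformly on bounded sets, by convergence of Riemann sums. Hence $R(\hat\omega-\omega)\Rightarrow Z$.

*Shallow read-out.* Let $M=\lfloor(D-1)/2\rfloor$ and $n=\lfloor N/D\rfloor$. Use one qubit in an equal superposition of $k=-M$ and $k=M$. Apply $\mathcal Q^k$ and measure the Pauli-$Y$ observable of that qubit. Since $2M\omega=O(K/\sqrt n)$, the outcome $\pm1$ has mean

$$\sin(2M\omega)+O(\xi^2)=2M\omega+o(n^{-1/2}),$$

and its variance tends to 1. Let $\hat\omega$ be the average of $n$ outcomes divided by $2M$. The central limit theorem and $2M\sqrt n/R\to1$ complete the proof. ∎

### D. Reduction to One Mean – Proof of Theorem 2(a)

For a probability measure $\nu$ and thresholds $t=(t_u)$, let $m(\nu,t)$ be the image of $\nu(du)/u$ under $u\mapsto t_u$. In (2) we always take the smallest minimizer, which is monotone in $u$. The next lemma is a uniform version of the usual differentiability of optimal values [17].

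**Lemma 4.** *Let $P$ be regular, let $P_N\Rightarrow P$, and let $L_N$ belong to $P_N$. Let $\hat L=L_N+e_N$, where the functions $Re_N$ lie in a fixed compact set of continuous functions. Let $(\hat\nu,\hat t)$ be optimal in (2) and (3) for $\hat L$, and put $\hat m=m(\hat\nu,\hat t)$. Then $\hat m\Rightarrow m_*$ and*

$$\rho[\hat L]-\rho[L_N]=\int e_N\,dm_*+o(1/R)=\int e_N\,d\hat m+o(1/R).$$

*Proof.* Let $(\nu,t)$ be optimal for $L_N$. Inserting the optimizers of each problem into the other gives

$$\int e_N\,dm(\nu,\hat t)\le\rho[\hat L]-\rho[L_N]\le\int e_N\,dm(\hat\nu,t). \tag{7}$$

Both $L_N$ and $\hat L$ converge uniformly to the function $L$ of $P$. Compactness and uniqueness imply $\nu\Rightarrow\nu_*$ and $\hat\nu\Rightarrow\nu_*$. They also imply $t_{u_N},\hat t_{u_N}\to q_u$ whenever $u_N\to u$ and $q_u$ is unique.

These are the hypotheses of the extended continuous mapping theorem [18, Thm. 18.11]. Hence $\hat m$ and both measures in (7) converge weakly to $m_*$. Weak convergence is uniform over compact sets of continuous test functions, which proves the claim. ∎

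*The mean and the risk measures (3).* The mean is Lemma 3. For $\rho$, we make a one-step correction, in the sense of [18], to a coarse estimate of $L_N$.

Run Lemma 2 with $a=1$, $\beta=\eta$ and $\delta=K_0/R$. For a sufficiently large constant $K_0$, depending only on $\eta$, this uses at most $\eta N/2$ calls. Compute $\hat m$ from $\hat L$, and put

$$f(x)=\int(x-t)_+\,\hat m(dt)\in[0,1/\gamma].$$

Estimate $\mathbb Ef(X)=\int L_N\,d\hat m$ by applying Lemma 3 to $\gamma f$. With the resulting estimate $\hat w$ of $\mathbb Ef(X)$, output

$$\hat\rho=\rho[\hat L]-\int\hat L\,d\hat m+\hat w .$$

Along any sequence of successful outcomes of Lemma 2, Lemma 4 gives

$$\hat\rho-\rho[L_N]=\hat w-\mathbb Ef(X)+o(1/R).$$

It also gives $f\to\psi$ uniformly, so $\mathrm{Var}f(X)\to\sigma^2$. By Lemma 3, the conditional law of $R(\hat\rho-\rho[L_N])$ converges to that of $\sigma Z$. As the sequence was arbitrary, the convergence is uniform over successful outcomes. These have probability at least $1-\eta$, which proves the claim.

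*The VaR.* As in classical selection [19], we locate the quantile coarsely and then correct it locally. Break ties so that atoms have mass at most $R^{-2}$. Both uses of Lemma 1 below have failure probability $1/R$.

1. Find $t_0$ with $|\bar F(t_0)-\gamma|\le R^{-7/8}$.
2. Apply Lemma 3 to the indicator of $X>t_0$, whose variance tends to $\gamma(1-\gamma)$. This gives an estimate $\hat a$ of $a=\bar F(t_0)$. Put $\Delta=\hat a-\gamma$. With probability tending to 1, $|\Delta|\le R^{-3/4}$.
3. Put $r=R^{-5/4}$. If $|\Delta|\le r$, output $t=t_0$. Otherwise reorder the values. For $\Delta>0$, rank the values above $t_0$ highest, nearest to $t_0$ first. For $\Delta<0$, do the same with the values at or below $t_0$. Output the value $t$ that Lemma 1 finds in this order, with level $|\Delta|$ and tolerance $r$.

For large $N$, $|\Delta|+r<\min(a,1-a)$, so $t$ lies on the intended side of $t_0$. The mass between $t_0$ and $t$ is $|\Delta|+O(r)$. Therefore

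$$\bar F(t)-\gamma=a-\hat a+O(r),$$

and Lemma 3 gives the claimed error bound.

Since $r/\sqrt{|\Delta|}\ge R^{-7/8}$, steps 1 and 3 cost $O(C(R^{-7/8})\ln R)=O(NR^{-1/8}\ln R)=o(N)$ calls. ∎

## V. Lower Bounds – Proof of Optimality

### A. Rotated Oracles

Let $\mathcal A_\theta$ be a fixed oracle followed by a rotation through $\theta$ in a fixed plane. A *transcript* is the list of all measurement outcomes of an algorithm. The next lemma uses the polynomial and hybrid methods, and is close to the transcript argument of [9].

**Lemma 5.** *For an algorithm with at most $N$ calls to $\mathcal A_\theta$, the following hold.*

*(i) Each transcript $y$ has probability $p_y(\theta)=\|v_y(\theta)\|^2$, where the entries of $v_y$ are trigonometric polynomials of degree at most $N$.*

*(ii) The Fisher information of the transcript about $\theta$ is at most $4ND$.*

*(iii) If $\Delta=|\theta-\theta'|\le1/(2D)$, then $\sum_y\sqrt{p_y(\theta)p_y(\theta')}\ge e^{-2ND\Delta^2}$.*

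*Proof.* Each call has matrix entries of degree at most one, which gives (i).

Consider one run, given the earlier outcomes. Let $d\le D$ be its number of calls, and let $p,p'$ be its outcome distributions under $\theta,\theta'$. Defer its measurements and replace its calls one at a time. The $j$th replacement changes the state by at most $\Delta\sqrt{\Pr_\theta[d\ge j]}$. By Cauchy–Schwarz,

$$h^2:=\sum\big(\sqrt p-\sqrt{p'}\big)^2\le\Delta^2D\,\mathbb E_\theta d .$$

Letting $\Delta\to0$ bounds the Fisher information of the run by $4D\,\mathbb E_\theta d$. The chain rule gives (ii).

For (iii), use $2\sqrt{pp'}\ge p-(\sqrt p-\sqrt{p'})^2$ to get

$$\sum\sqrt{pp'}\,d\ge\tfrac12(\mathbb E_\theta d-Dh^2)\ge\tfrac38\,\mathbb E_\theta d .$$

It follows that

$$\sum\sqrt{pp'}\,e^{2D\Delta^2d}\ge1-\tfrac12h^2+\tfrac34D\Delta^2\,\mathbb E_\theta d\ge1 .$$

Apply this inequality backwards from the last run, and use that the calls total at most $N$. ∎

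### B. Proof of Theorem 1(b)

Let $\mathcal A_\theta$ prepare the value $\frac12$ with amplitude $\sqrt w$, and the values 0 and 1 with amplitudes $\sqrt{1-w}\cos\theta$ and $\sqrt{1-w}\sin\theta$. Put $b=(1-w)\sin^2\theta$.

- For the CVaR, take $w=0$ and $b_0=\gamma/2$, so that $\mathrm{CVaR}_\gamma=\min(1,b/\gamma)$. Consider the event that the output is within $\epsilon$ of $\frac12$.
- For the VaR, take $w=4\gamma\epsilon$ and $b_0=\gamma-2\gamma\epsilon$. Consider the event that the output equals $\frac12$. This is the only correct output at $b=b_0$, and it is correct only if $|b-b_0|\le3\gamma\epsilon$.

In both cases, the probability $G(\theta)$ of the event is at least $1-\alpha$ when $b=b_0$, and at most $\alpha$ when $|b-b_0|>3\gamma\epsilon$. On the set $|b-b_0|\le3\gamma\epsilon$,

$$|db/d\theta|=2\sqrt{b(1-w-b)}\ge0.8\sqrt\gamma .$$

This set therefore has measure at most $30\epsilon\sqrt\gamma<\pi/2$ in one period of $\theta$.

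We now use the Remez inequality, as [20] does for phase estimation. A real trigonometric polynomial of degree $n$ that is bounded by 1 outside a set of measure $s\le\pi/2$ is bounded by $e^{4ns}$ everywhere [21, Thm. 5.1.2]. By Lemma 5(i), $G$ has degree at most $2N$. Hence

$$(1-\alpha)/\alpha\le e^{240N\epsilon\sqrt\gamma},$$

which gives the first term of $N_0$.

If $D\epsilon\sqrt\gamma>1/8$, the second term is at most eight times the first. Otherwise, choose angles at distance $\Delta\le4\epsilon\sqrt\gamma\le1/(2D)$ at which $G\ge1-\alpha$ and $G\le\alpha$, respectively. The sum in Lemma 5(iii) is then at most $2\sqrt\alpha$. Thus $N\ge\ln(1/(4\alpha))/(64D\gamma\epsilon^2)$, which gives the second term. ∎

### C. Proof of Theorem 2(b)

Choose finitely supported distributions $P^0_N\Rightarrow P$ with atoms of mass at most $R^{-2}$. For the VaR, let $\psi$ be the indicator that $X$ exceeds the VaR of $P_N^0$.

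Let $\chi$ be $\psi$ standardized to mean 0 and variance 1 under $P_N^0$. It is uniformly bounded. Rotating in the plane of the orthonormal vectors $1$ and $\chi$ gives oracles $\mathcal A_\theta$ with distributions

$$P_N^\theta=(\cos\theta+\chi\sin\theta)^2P_N^0 .$$

Fix $H$. Any choice of angles with $|\theta|\le H/R$ gives an approaching sequence. We claim that every output determines an estimate $\hat\theta$ such that, uniformly over these angles,

$$2\sigma|\hat\theta-\theta|\le(1+o(1))\,\mathrm{err}+o(1/R). \tag{8}$$

For the mean and for $\rho$, the difference $L^\theta_N-L^0_N$ is bounded and Lipschitz with constants $O(1/R)$. Lemma 4, which is trivial for the mean, gives

$$\rho[L^\theta_N]-\rho[L^0_N]=\mathbb E_\theta\psi-\mathbb E_0\psi+o(1/R)=2\sigma\theta+o(1/R).$$

So $\hat\theta=(\hat\rho-\rho[L^0_N])/(2\sigma)$ satisfies (8).

For a VaR output $t$, take $\hat\theta=(\gamma-\bar F_0(t))/(2\sigma)$. Since $\mathbb E_0[\chi\,1_{X>t}]=\sigma+O(|\hat\theta|)+o(1)$, we have

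$$\bar F_\theta(t)-\gamma=2\sigma(\theta-\hat\theta)+O(|\theta\hat\theta|)+o(1/R).$$

The left side has absolute value at most $\mathrm{err}+O(R^{-2})$. Together with $|\hat\theta|\le|\theta|+|\hat\theta-\theta|$, this gives (8).

*Deep regime.* We use a band-limited prior, an idea from [22]. Put $h=N\theta$, fix $\beta>0$, and let $g(h)=\sin(\beta h)/(\sqrt{\pi\beta}\,h)$. Then $g^2$ is a probability density with mass at most $2/(\pi\beta H)$ outside $[-H,H]$.

By Lemma 5(i), each entry of $g(h)v_y(h/N)$ has frequencies in $[-1-\beta,1+\beta]$. Apply Fact 2 on the interval of half-width $c+\beta$ around $N\hat\theta(y)$. Summing over entries and transcripts gives

$$\int g(h)^2\,\Pr\nolimits_{h/N}\big[|N\hat\theta-h|\le c+\beta\big]\,dh\le\lambda\big((1+\beta)(c+\beta)\big).$$

For small $\beta$ and then large $H$, some $|h|\le H$ therefore has probability at most $\lambda(c)+\eta$. By (8), the event $R\,\mathrm{err}\le c\sigma$ implies $|N\hat\theta-h|\le c+\beta$ for large $N$. This proves the claim.

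*Shallow regime.* Clip $\hat\theta$ to $[-H/R,H/R]$, which preserves (8). The van Trees inequality [23] states that the Bayes mean squared error is at least the reciprocal of the mean Fisher information of the data plus that of the prior.

The prior proportional to $\cos^2(\pi R\theta/(2H))$ on this interval has information $\pi^2R^2/H^2$. By Lemma 5(ii), some $\theta$ in the interval satisfies

$$4\sigma^2R^2\,\mathbb E_\theta(\hat\theta-\theta)^2\ge\frac{\sigma^2}{1+\pi^2/(4H^2)} .$$

Take $H$ large. Since $2\sigma R|\hat\theta-\theta|\le4\sigma H$, (8) gives the claim with $B=16\sigma^2H^2$. ∎

## VI. Comparison with Classical Monte Carlo

At 95% confidence, (4) reads $N\approx5.13\,\sigma/\epsilon$. Eliminating $\sigma/\epsilon$ with (1) gives

$$N\approx2.62\sqrt{N_{CMC}} .$$

The factor is the same for every parameter and every regular distribution. The example in [1] replaces 100,000 samples by about 320, which is the square root alone. With the optimal constant, the leading term is about 830 calls.

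Table I evaluates (4) for the distributions of [1]. No simulation is involved. The entries follow from the first two moments of $X$ and of $(X-q_\gamma)_+$. For unbounded distributions, they are limits as the truncation window grows. Rescaling the window to $[0,1]$ does not change $\sigma/\epsilon$.

**Table I.** Leading term of the minimum number of calls ($\alpha=\gamma=0.05$).

| Distribution | Mean | VaR (level error) | CVaR |
|---|---|---|---|
| $N(0.1,0.01)$ | $0.051/\epsilon$ | $1.1/\epsilon$ | $0.13/\epsilon$ |
| $N(0.1,0.05)$ | $0.26/\epsilon$ | $1.1/\epsilon$ | $0.63/\epsilon$ |
| Weibull, shape 1.8, scale 1 | $2.6/\epsilon$ | $1.1/\epsilon$ | $9.3/\epsilon$ |
| Uniform $[0,1)$ | $1.5/\epsilon$ | $1.1/\epsilon$ | $0.65/\epsilon$ |

The usual encoding for IQAE, MLAE and FAE gives outcome statistics that depend only on $a=\mathbb EX$. These methods are therefore subject to Theorem 2(b) for a Bernoulli variable, with $\sqrt{a(1-a)}$ in place of $\sigma$. For a normal distribution truncated at four standard deviations, this alone costs a factor of about four. Bisection adds further calls for the VaR and CVaR, whereas the search in Section IV-D does not affect the leading term.

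## VII. Discussion

Theorem 1 holds at finite accuracy for every distribution and depth, but its constants have not been optimized. Theorem 2 is asymptotic. Its preliminary stages may matter at the budgets of $10^2$ to $10^5$ calls studied in [1], so Table I is not a prediction for that range.

The exact constant remains open for bounded $D$, for $D$ comparable to $N$, and for the CVaR when the distribution has a gap at the quantile. Theorem 1 still covers these cases. In the shallow regime, optimality is proved for the truncated mean squared error, and not for each confidence level separately.

All bounds count calls to a noiseless, reversible sampler. They do not include the arithmetic gates for $\mathcal V$ or the cost of error correction, and so they do not imply an advantage in runtime. The deep read-out uses phase estimation, while the shallow read-out needs only one control qubit.

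## VIII. Conclusion

We have determined the worst-case oracle cost of VaR and CVaR up to absolute constants, jointly in accuracy, tail level, confidence and depth. The CVaR at all levels $u\ge\gamma$, and every risk measure built from these levels, comes at the same order of cost.

For each regular distribution, the optimal cost is $(2c_\alpha+o(1))\sigma/\epsilon$ at unlimited depth, and the optimal variance is $\sigma^2/(ND)$ in the shallow regime. Both depend on the distribution only through the $\sigma$ of classical Monte Carlo. The sample size of an existing power system study therefore determines, to leading order, the oracle budget of its best quantum replacement.
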